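\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\OI}{\mathcal{O}_{\cI}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sub}{\subseteq}
\newcommand{\sps}{\supseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Impl}{\Rightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The Ramsey Theorem for superfilters]{A short proof of the Ramsey Theorem for superfilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samet and Tsaban proved that a superfilter is strongly Ramsey exactly when it
is Ramsey and shrinkable. We give a short, self-contained proof. An ultrafilter
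inside the superfilter disposes of the coloring in advance, and the selection
hypothesis is then used just twice, whatever the dimension. We also derive their
theorem on open covers, their partition theorem for $P$-points and, in a few
lines, their joint extension of the theorems of Ramsey and van der Waerden.
\end{abstract}

\maketitle

\section{A Ramsey Theorem for superfilters}

However an infinite set is cut into finitely many parts, one part is infinite.
By van der Waerden's Theorem, the property of containing arbitrarily long
arithmetic progressions survives such cuts as well. Notions of largeness that
behave in this way are called superfilters, and one may ask which of them also
survive colorings of pairs, triples, and so on.

We write $\N=\{1,2,\dots\}$, and $[A]^d$ for the family of $d$-element subsets
of a set $A$.

\begin{defn}
A \emph{superfilter} is a nonempty family $\cS$ of infinite subsets of $\N$
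that is closed under supersets, and contains $A$ or $B$ whenever it contains
$A\cup B$.
\end{defn}

Other names are \emph{coideal} and \emph{grille}. Any countably infinite set
may take the place of $\N$. Note that a member of $\cS$ stays in $\cS$ when
finitely many of its points are removed.

\begin{defn}
We write $\cS\to(\cS)^d_k$ if every coloring $c\colon[A]^d\to\{1,\dots,k\}$,
with $A\in\cS$, is constant on $[H]^d$ for some $H\sub A$ in $\cS$.
\end{defn}

Let $P_1,P_2,\dots$ be pairwise disjoint sets. Their \emph{tails} are the sets
$\bigcup_{n\ge m}P_n$. A \emph{selector} for them is a subset of their union
with at most one point in each $P_n$.

\begin{defn}[Samet--Tsaban \cite{ST}]
With $P_1,P_2,\dots$ ranging over sequences of pairwise disjoint subsets of
$\N$, a superfilter $\cS$ is:
\begin{enumerate}
\item \emph{Ramsey} if $\cS\to(\cS)^d_k$ for all $d,k\in\N$.
\item \emph{Strongly Ramsey} if there is a selector in $\cS$ whenever all tails
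are in $\cS$.
\item \emph{Weakly Ramsey} if there is a selector in $\cS$ whenever
$\bigcup_nP_n$ is in $\cS$ and no $P_n$ is.
\item \emph{Shrinkable} if, whenever all tails are in $\cS$, there are sets
$Q_n\sub P_n$ outside $\cS$ whose union is in $\cS$.
\end{enumerate}
\end{defn}

The following is the main theorem of \cite{ST} (Theorem 1.11 there). Its
difficulty lies in the implication $(1\Impl2)$, which we obtain from two lemmas
valid for all superfilters. The other implications are routine, and are argued
as in \cite{ST}. The only outside fact we use is that every filter extends to
an ultrafilter.

\begin{thm}[Samet--Tsaban]\label{main}
The following assertions about a superfilter $\cS$ are equivalent:
\begin{enumerate}
\item $\cS$ is strongly Ramsey.
\item $\cS$ is shrinkable and Ramsey.
\item $\cS$ is shrinkable and $\cS\to(\cS)^2_2$.
\item $\cS$ is shrinkable and weakly Ramsey.
\end{enumerate}
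\end{thm}

\begin{proof}
$(1\Impl2)$ The first lemma is the folklore ultrafilter proof of Ramsey's
Theorem (cf.\ \cite{FB}), stopped before any points are chosen.

\begin{lem}\label{color}
Let $\cS$ be a superfilter, $A\in\cS$, and $c\colon[A]^d\to\{1,\dots,k\}$.
There are subsets $A_0\sps A_1\sps\cdots$ of $A$, with $A_n\in\cS$ and
$\min A_n>n$, such that all sets $\{x_1,\dots,x_d\}$ with
\[
x_1\in A_0,\quad x_2\in A_{x_1},\quad\dots,\quad x_d\in A_{x_{d-1}}
\]
have the same color.
\end{lem}

\begin{proof}
The sets $A\sm Z$, for $Z\notin\cS$, are nonempty, and their family is closed
under finite intersections. Extend it to an ultrafilter $p$. Then
$A\in p\sub\cS$; in particular, $p$ is nonprincipal.

Extend $c$ to the subsets $F$ of $A$ of sizes $d-1,\dots,1,0$, in this order:
$c(F)$ is the value of $c(F\cup\{y\})$ for $p$-almost all $y\in A\sm F$.
Let $A_n$ be the set of all $y>n$ in $A$ such that
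\[
c(F\cup\{y\})=c(F)\quad\text{for all }F\sub A\cap[1,n]\text{ with }|F|<d.
\]
These are finitely many conditions on $y$, so $A_n\in p\sub\cS$. Points
$x_1,\dots,x_d$ as in the statement form an increasing sequence, and thus
\[
c(\emptyset)=c(\{x_1\})=c(\{x_1,x_2\})=\dots=c(\{x_1,\dots,x_d\}).\qedhere
\]
\end{proof}

The second lemma is Kunen's even--odd argument (see \cite{Booth} and
\cite[Lemma 9.2]{Jech}), with distance in a graph replacing the recursive
choice of intervals.

\begin{lem}\label{spheres}
Let $\cS$ be a superfilter, $B\in\cS$, and $A_1,A_2,\dots$ be sets with each
$B\sm A_n$ finite. Some $M\sub B$ in $\cS$ has a partition into finite pieces
such that $y\in A_x$ whenever $x<y$ lie in different pieces.
\end{lem}

\begin{proof}
Join elements $x<y$ of $B$ by an edge if $y\notin A_x$, or if they are
consecutive in $B$. This graph is connected and its degrees are finite, so the
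spheres around the vertex $\min B$ partition $B$ into finite sets. Either the
spheres of even radius or those of odd radius have their union $M$ in $\cS$.
Take these spheres as the pieces. No edge joins two of them, since their radii
differ by at least $2$.
\end{proof}

Now let $\cS$ be strongly Ramsey. It is shrinkable: intersect each $P_n$ with a
selector from $\cS$. Given $A\in\cS$ and a finite coloring of $[A]^d$, take
$A_0\sps A_1\sps\cdots$ from Lemma~\ref{color}. We select twice.

As $\bigcap_nA_n=\emptyset$, the tails of the sequence
$A_0\sm A_1,A_1\sm A_2,\dots$ are the sets $A_m$. Hence this sequence has a
selector $B\in\cS$. Then $B\sub A_0$ and $|B\sm A_n|\le n$ for all $n$.

Take $M\sub B$ and its pieces from Lemma~\ref{spheres}. The tails of the
sequence of pieces are cofinite in $M$, so the pieces have a selector
$H\in\cS$. Thus $H\sub A_0$, and $y\in A_x$ for all $x<y$ in $H$. By
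Lemma~\ref{color}, all members of $[H]^d$ have the same color.

$(2\Impl3)$ Take $d=k=2$.

$(3\Impl4)$ Suppose that the sets $P_n\notin\cS$ are disjoint and their union is
in $\cS$. Color a pair from this union according to whether it lies within a
single $P_n$. A set whose pairs all have one color is contained in some $P_n$
or is a selector. If it is in $\cS$, only the second case is possible.

$(4\Impl1)$ Given disjoint sets $P_n$ with all tails in $\cS$, shrink them to
sets $Q_n\notin\cS$ with union in $\cS$. The sets $Q_n$ have a selector in
$\cS$, and it is also a selector for the sets $P_n$.
\end{proof}

\begin{cor}[Booth--Kunen \cite{Booth}]
Every weakly Ramsey nonprincipal ultrafilter is Ramsey, and conversely.
\end{cor}

\begin{proof}
If all tails of a disjoint sequence $P_1,P_2,\dots$ lie in the ultrafilter,
then no $P_n$ does. Thus $Q_n=P_n$ witnesses shrinkability.
\end{proof}

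\section{An application to open covers}

Samet and Tsaban used Theorem~\ref{main} to extend a theorem of Scheepers
\cite{Sch}, settling a conjecture of Di Maio and Ko\v{c}inac. We include the
deduction. It follows theirs, but checks the strong Ramsey property directly,
with no need to close the cover under intersections.

Let $X$ be a topological space. Let $\cI$ be a nonempty family of proper
subsets of $X$ that contains the singletons and is closed under finite unions.

\begin{defn}
$\OI$ consists of the families $\cU$ of proper open subsets of $X$ such that
every member of $\cI$ lies inside a member of $\cU$. The statement
$\sone(\OI,\OI)$ says that for all $\cU_1,\cU_2,\ldots\in\OI$ there are
$U_n\in\cU_n$ with $\{U_n:n\in\N\}\in\OI$.
\end{defn}

If two families fail to be in $\OI$ because of $B_1$ and $B_2$ in $\cI$, then
their union fails because of $B_1\cup B_2$. No family with at most one member
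is in $\OI$, and hence no finite family is. So for countable $\cU\in\OI$, the
subfamilies of $\cU$ that are in $\OI$ form a superfilter on $\cU$.

\begin{thm}[{Samet--Tsaban \cite[Theorems 2.6 and 2.8]{ST}}]
If $\OI$ has a countable member, then these assertions are equivalent:
\begin{enumerate}
\item $\sone(\OI,\OI)$.
\item Disjoint families $\cU_1,\cU_2,\ldots\notin\OI$ whose union is in $\OI$
always have a selector in $\OI$.
\item $\OI\to(\OI)^2_2$.
\item $\OI\to(\OI)^d_k$ for all $d,k$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1\Impl4)$ Let $\cU\in\OI$. Applying (1) to the constant sequence
$\cU,\cU,\dots$, we may assume that $\cU$ is countable. By Theorem~\ref{main},
it is enough to show that the above superfilter on $\cU$ is strongly Ramsey.

Let $\cV_1,\cV_2,\ldots\sub\cU$ be disjoint, with all tails in $\OI$. Each
$B\in\cI$ lies inside members of infinitely many $\cV_m$. Hence the
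intersections of $n$ sets taken from $n$ different families $\cV_m$ form a
family $\cW_n\in\OI$. Choose $W_n\in\cW_n$ with $\{W_n:n\in\N\}\in\OI$. For
$n=1,2,\dots$, one of the $n$ sets whose intersection is $W_n$ comes from a
family $\cV_m$ not used at the previous $n-1$ steps; call this set $V_n$. As
$V_n\sps W_n$, the selector $\{V_n:n\in\N\}$ is in $\OI$.

$(4\Impl3)$ Take $d=k=2$.

$(3\Impl2)$ Use the coloring from $(3\Impl4)$ of Theorem~\ref{main}.

$(2\Impl1)$ Fix $\{G_n:n\in\N\}\in\OI$, and let $\cU_1,\cU_2,\ldots\in\OI$. The
families $\cV_n=\{G_n\cap U:U\in\cU_n\}$ are not in $\OI$, since $G_n\ne X$,
but their union is. Remove from each the members of the earlier ones, and take
a selector in $\OI$. For each $n$, pick $U_n\in\cU_n$ containing the set
selected from $\cV_n$, or arbitrarily if none was selected. Then
$\{U_n:n\in\N\}\in\OI$.
\end{proof}

\section{On to van der Waerden's Theorem}

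The superfilter of sets containing arbitrarily long arithmetic progressions is
not Ramsey \cite[Example 3.1]{ST}. It satisfies a weaker relation, in which the
second selection is omitted.

\begin{defn}[Baumgartner--Taylor \cite{BT}]
We write $\cS\to\lceil\cS\rceil^d_k$ if, for all $A\in\cS$ and
$c\colon[A]^d\to\{1,\dots,k\}$, some $M\sub A$ in $\cS$ has a partition into
finite pieces such that $c$ is constant on the $d$-element selectors for
these pieces.
\end{defn}

A superfilter $\cS$ is a \emph{$P$-point} if for every decreasing sequence of
sets $A_n\in\cS$ there is $B\in\cS$ with all $B\sm A_n$ finite. The next result
is the hard implication of \cite[Theorem 3.6]{ST}, where it requires a separate
induction on $d$.

\begin{thm}[Samet--Tsaban]\label{ppoint}
Every $P$-point superfilter $\cS$ satisfies $\cS\to\lceil\cS\rceil^d_k$ for all
$d,k$.
\end{thm}

\begin{proof}
Take the sets $A_n$ from Lemma~\ref{color}, and $B\in\cS$ with all $B\sm A_n$
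finite. Apply Lemma~\ref{spheres} to $B\cap A_0$.
\end{proof}

A superfilter is \emph{compactly generated} if it equals $\bigcap_n\cF_n$, where
each family $\cF_n$ of subsets of $\N$ is closed under supersets, and each
member of $\cF_n$ has a finite subset in $\cF_n$. For van der Waerden's
superfilter, let $\cF_n$ consist of the sets containing an $n$-term arithmetic
progression. In \cite{ST}, the following is deduced from Theorem~\ref{ppoint}.
In fact, Lemma~\ref{color} alone suffices.

\begin{thm}[{Samet--Tsaban \cite[Theorem $\pi$]{ST}}]\label{pi}
Every compactly generated superfilter $\cS$ satisfies
$\cS\to\lceil\cS\rceil^d_k$ for all $d,k$.
\end{thm}

\begin{proof}
Take the sets $A_n$ from Lemma~\ref{color}. Each belongs to all of the families
$\cF_m$, so we can choose successively nonempty finite sets $F_n\in\cF_n$ with
$F_1\sub A_0$ and $F_{n+1}\sub A_{\max F_n}$. Then
$\max F_n<\min F_{n+1}$, the set $M=\bigcup_nF_n\sub A_0$ is in $\cS$, and
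$y\in A_x$ whenever $x<y$ lie in different sets $F_n$.
\end{proof}

\section{Closing comments}

The proof of $(1\Impl2)$ in \cite{ST} is an induction on $d$. Each step invokes
the induction hypothesis once for every point of the colored set, and then
selects twice. A shorter route, indicated at the end of \cite{ST}, is to show
that $\cS$ is selective in the sense of Mathias \cite{Mathias} and quote Farah
\cite{Farah}; see also \cite[Section 7.1]{Tod} and
\cite[Proposition 5.4]{HMTU}. With the quoted result proved in the usual way,
this route too lowers the dimension one step at a time, and diagonalizes again
at each step. In the proof above, all that remains of this induction is the
one-line definition of $c(F)$. The hypothesis is used twice in all, there are
no interval endpoints to track, and the same two lemmas give
Theorems~\ref{ppoint} and~\ref{pi}. The price is one use of an ultrafilter.

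We claim only this economy. The theorems are those of Samet and Tsaban, and the
ingredients are classical. For $d=2$, the proof is a streamlined form of
Kunen's. For selective ultrafilters, treating all dimensions with a single
diagonalization is well known; it is implicit in Grigorieff's description of
selective ideals by trees \cite{Gri}, and in \cite[Chapter 7]{Tod}. What makes
it work for superfilters is that the auxiliary ultrafilter $p$ need not be
selective: the selectors are required to lie in $\cS$, not in $p$. Tsaban
\cite[Sections 2 and 3]{Tsaban} likewise colors by an ultrafilter inside a
superfilter, with a game hypothesis in place of the two selections. The proof
of Theorem~\ref{pi} is in the spirit of Bergelson and Hindman \cite{BH}, with
an arbitrary ultrafilter $p\sub\cS$ containing the colored set in place of a
combinatorially large one.

Cano, Di Prisco, and Uzc\'ategui-Aylwin \cite[Theorem 3.13]{CDU} have recently
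shown that $\cS\to(\cS)^2_2$ implies that $\cS$ is Ramsey, even when $\cS$ is
not shrinkable. That result is neither used nor reproved here.

\end{document}
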